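# Second peak, logarithmic creep and aging in the restricted occupancy model of vortices: exact results at large occupancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, to leading order in the maximal occupancy $N_{c2}$, the off equilibrium hopping dynamics of the two dimensional restricted occupancy model coupled to a slowly swept reservoir. Macroscopic hysteresis appears exactly when the ratio $\kappa^*$ of neighbour to on-site repulsion exceeds $1/4$. For $1/4<\kappa^*<1/3$, at any fixed positive temperature and for any bounded pinning landscape, we derive the magnetisation loop, the height and positions of its second peak, the threshold sweep rate, a logarithmic creep law and the $t/t_w$ scaling of the two-time correlation function. The results are proved from the microscopic rates, with no mean field closure.

---

The magnetisation of a type II superconductor remembers how the field was applied. It relaxes logarithmically, depends on the sweep rate, and often has a "second peak" at intermediate fields [1]. Nicodemi and Jensen [2] found these effects in Monte Carlo simulations of the Restricted Occupancy Model (ROM), a lattice gas of repulsive vortices [3] that extends the automaton of Bassler and Paczuski [4]. They saw a second peak for $\kappa^*\ge0.25$, a peak height roughly logarithmic in the sweep rate, and aging governed by $t/t_w$. They attributed these to barriers generated by the repulsion itself.

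Later accounts of the ROM dynamics rest on simulations and fits [5] or on record statistics [6]. Analytical theories of creep [7], and of aging in open lattice gases [8], take a barrier or a mobility as input. Rate independent hysteresis has been derived rigorously for other thermally activated systems [9]. To our knowledge, no loop or creep law has been derived from the rates of the ROM.

Here we derive both, in the limit where a cell can hold many vortices. Two ingredients are known from other settings. A repulsion whose Fourier transform has a negative part produces crystals of clusters, with hopping barriers proportional to the density [10]. On a lattice the corresponding checkerboard states are those of the extended Bose–Hubbard model without tunnelling [11]. What we add is control of the driven, inhomogeneous dynamics.

*The model –* Write $N=N_{c2}$. Each site of an $L\times L$ torus, with $L\ge4$ even, holds $n_x\in\{0,\dots,N\}$ vortices. The energy is [2]

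$$
{\cal H}=\frac{A_0}{2}\sum_x n_x(n_x-1)+A_1\sum_{\langle xy\rangle}n_xn_y-\sum_xA^p_xn_x . \tag{1}
$$

Here $A_0>0$, $A_1\ge0$, and the pinning is arbitrary subject to $\max_x|A^p_x|=o(N)$. Every allowed hop from a site to a neighbour has rate $\min(1,e^{-\Delta{\cal H}/T})$, with $T>0$ fixed. We set

$$
\kappa^*=A_1/A_0,\qquad g=4A_1-A_0 .
$$

A strip $R$ of between $1$ and $L/2$ columns is the reservoir, and the rest is the sample $S$. The mean occupancy of $S$ is $N_{in}$, and the magnetisation is $M=N_{in}-N_{ext}$. The applied field is

$$
N_{ext}(t)=\tfrac12\lfloor 2Nh(t/\tau)\rfloor,\qquad \tau=e^{\theta N/T},\quad\theta>0 .
$$

The protocol $h$ takes values in $(0,1)$. It is continuous, piecewise linear on $[0,1]$ and constant afterwards. The sweep rate $\gamma\propto N/\tau$ thus satisfies $T\ln(1/\gamma)=\theta N+o(N)$.

To hold the reservoir at this density we tile it with vertical dominoes, each with a Poisson clock of rate $\nu=e^{-\theta_0N/T}$. If a domino does not contain $2N_{ext}$ vortices when its clock rings, one vortex is added or removed to reduce the difference. This *correction* is made at the available site of the domino that gives the lower energy.

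The equilibrium states are simple. With $u=n/N$,

$$
{\cal H}/N^2=\sum_{\langle xy\rangle}\Big[\frac{A_0}{8}(u_x+u_y)^2+\frac g4u_xu_y\Big]+o(1).
$$

For $g>0$, the bound $u_xu_y\ge(u_x+u_y-1)_+$ and convexity show that the minimum at density $n$ is a checkerboard. It has $\min(2n,N)$ vortices on even sites and $(2n-N)_+$ on odd sites. To leading order a hop in this state costs

$$
U(n)=2g\min(n,N-n). \tag{2}
$$

For $g\le0$ the uniform state is a minimum, by Eq. (14) below. In both cases we start from this state at density $N_{ext}(0)$, rounded if necessary.

We assume $0<\theta_0<\theta$ and, if $g>0$, also $\theta_0<g(1-r)$, where $r=\max|2h-1|$. Corrections are then faster than the ramp and than equilibrium activated hops. The results do not otherwise depend on $\theta_0$, which may be arbitrarily small.

*Magnetisation loops –* We write $X\doteq Y$ if, for every $\epsilon>0$,

$$
\lim_{L\to\infty}\limsup_{N\to\infty}P(|X-Y|>\epsilon N)=0 .
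$$

**Theorem 1.** Let $s\in[0,1]$.

(a) If $\kappa^*\le1/4$, then $M(s\tau)/N\to0$ in probability as $N\to\infty$, for every $L$ and $\theta$.

(b) If $1/4<\kappa^*<1/3$, let $J=(\theta/2g,\,1-\theta/2g)$, which is empty for $\theta\ge g$. Let $s_0$ be the last point of $[0,s]$ at which $h\notin J$, or $0$ if there is none. Then

$$
N_{in}(s\tau)\doteq Nh(s_0).
$$

The two cases cover the whole range $\kappa^*\in[0,0.3]$ simulated in [2]. In case (b) the sample follows the field outside a window, and its bulk is frozen inside it.

Put $N_*=(T/2g)\ln(1/\gamma)$ and consider a cycle that crosses the whole window. For $N_*<N_{ext}<N-N_*$,

$$
M\doteq N_*-N_{ext}\ \ \text{(field increasing)},\qquad M\doteq N-N_*-N_{ext}\ \ \text{(field decreasing)}, \tag{3}
$$

and $M\doteq0$ elsewhere. The positions and height of the second peak are therefore

$$
N_p^{\uparrow}=N-N_*,\qquad N_p^{\downarrow}=N_*,\qquad M_p=N+\frac{T}{4A_1-A_0}\ln\gamma . \tag{4}
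$$

This is the form $M_0+\Delta M\ln\gamma$ fitted in [2], with both coefficients determined. The two peaks meet at $N/2$, and the loop closes, at the threshold rate

$$
\gamma_t=\exp[-(4A_1-A_0)N/T+o(N)]. \tag{5}
$$

*Creep and aging –* We now raise the field to a value $N_{ext}$ and hold it there.

**Theorem 2.** Let $1/4<\kappa^*<1/3$, let $h$ be nondecreasing, and let $t=e^{\theta'N/T}$ with $\theta'\ge\theta$. Then

$$
N_{in}(t)\doteq\begin{cases}\max\{Nh(0),\ (T/2g)\ln t\}, & T\ln t<U(Nh(1)),\\[2pt] N_{ext}, & T\ln t\ge U(Nh(1)).\end{cases}
$$

Below half filling the density creeps until it reaches $N_{ext}$. Above half filling it creeps only up to $N-N_{ext}$, and then jumps to $N_{ext}$ on the scale of $\ln t$.

Since $N_{in}/N$ is bounded, moments converge too. For two times in the creep regime, in the same order of limits,

$$
C(t,t_w)=\big\langle[N_{in}(t)-N_{in}(t_w)]^2\big\rangle=\Big(\frac{T}{2g}\ln\frac t{t_w}\Big)^2+o(N^2). \tag{6}
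$$

We turn to the proofs. We assume $1/4<\kappa^*<1/3$ until we come to Theorem 1(a). The symbols $o$ and $O$ refer to $N\to\infty$ with $L$ and all auxiliary parameters fixed.

*Defects and barriers –* Define the defect content by $z_x=1-n_x/N$ on even sites and $z_y=n_y/N$ on odd sites. Let $\phi=-z$ on even sites and $\phi=z$ on odd sites, so that adding a vortex always raises $\phi$ by $1/N$. For a bond $e=\{x,y\}$ put $\phi_e=\phi_x+\phi_y$.

The checkerboard $\phi^p$ of level $p$ equals $\min(p,0)$ on even sites and $\max(p,0)$ on odd sites. Its density is $N(1+p)/2$. The applied level is $\sigma=2N_{ext}/N-1$, and a domino $e$ needs no correction exactly when $\phi_e=\sigma$. Every lemma below has a mirror version, in which $\phi$ and $\sigma$ change sign and the sublattices are exchanged.

A hop from an even to an odd site raises $z$ by $1/N$ at both ends of the bond. We call it a *creation*, and the reverse hop an *annihilation*. With $\Sigma_x=\sum_{k\sim x}z_k$, Eq. (1) gives the cost of a creation on $e=\{x,y\}$:

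$$
\Delta{\cal H}=Ng(1-\ell_e)+o(N),\qquad g\ell_e=A_1(\Sigma_x+\Sigma_y)-A_0(z_x+z_y). \tag{7}
$$

In the state $\phi^p$ every $\ell_e$ equals $|p|$, which gives (2). Let $\Lambda=\max_e\ell_e$ and $Z=\max_xz_x$. A state is *clean* if $z_xz_y=0$ on every bond, so that no annihilation is possible.

**Lemma 1.** In a clean state $z\in[0,1]^{L^2}$ one has $\Lambda\ge Z$, with equality only for a checkerboard.

*Proof.* The case $Z=0$ is trivial. Let $z_k=Z>0$ and $y\sim k$, so that $z_y=0$. Let $x$ be the neighbour of $y$ with least $z$. Then

$$
g\ell_{xy}\ge A_1(Z+3z_x)-A_0z_x=gZ+(A_0-3A_1)(Z-z_x)\ge gZ .
$$

Since $A_0>3A_1$, the equality $\Lambda=Z$ forces all neighbours of $y$ to have $z=Z$. Repeating the argument, $z=Z$ on a whole sublattice. ∎

*Elementary steps –* Put $\zeta_0=1-\theta_0/g\in(r,1)$, and fix $c>0$ with $r+3c\le\zeta_0\le1-4c$. We first follow the process only until the time $t_*$ at which $\Lambda>1-c$ or $Z>r+c$. Lemma 6 will remove this restriction. Before $t_*$, annihilations have rate $1$, creations have rate $e^{-N[g(1-\ell_e)+o(1)]/T}$, and corrections have rate $e^{-Ng(1-\zeta_0)/T}$.

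A *move* is a hop or a correction. A *step* is the sequence of moves leading from one clean state to the next. It is an *activated step* if it begins with a creation, and a *reservoir step* if it begins with a correction. A step is *regular* if

- the rate of its first move is at least $e^{-\sqrt N}$ times that of every other move then possible, and
- all its later moves are annihilations.

A regular activated step on $e$ therefore has $\ell_e\ge\Lambda-o(1)$. Quantities attached to a step are evaluated just before it.

An activated step on $e=\{x,y\}$ is *$\delta$-strong* if $\ell_e-|\phi_e|\ge\delta$. In a clean state, (7) gives

$$
g(\ell_e-|\phi_e|)=\begin{cases}A_1\sum_{k\sim y}(z_k-z_x),& z_x>0,\\ A_1(\Sigma_x+\Sigma_y),& z_x=z_y=0,\end{cases}
$$

and symmetrically if $z_y>0$. The sums have at most six nonzero terms. So in a $\delta$-strong step some site $k$ next to an end of $e$ has $z_k\ge|\phi_e|+c_1\delta$, where $c_1=g/6A_1$. Fix such a $k$ by any rule. The step is *successful* if its second move is the annihilation on the bond joining $k$ to that end.

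**Lemma 2.** (i) A regular activated step on $e$ either restores the initial state or transfers one vortex from a site $d$ to a site $a$ at most three bonds away, with

$$
\phi_a-o(1)\le\phi_e\le\phi_d+o(1).
$$

If it is $\delta$-strong and successful, then $\phi_d-\phi_a\ge c_1\delta$.

(ii) A regular reservoir step changes one site, within distance $1$ of $R$, by $1/N$ towards its value in $\phi^\sigma$.

*Proof.* Take $x$ even and $y$ odd.

(i) Suppose $z_x>0$. The new defect at $y$ annihilates with one at some $k\sim y$, so $d=x$ and $a=k$. From

$$
o(1)\ge g(\ell_{ky}-\ell_e)=A_1\Sigma_k-A_0(z_k-z_x)
$$

we get $z_k\ge z_x-o(1)$, as required. The case $z_y>0$ is the mirror image.

Suppose $z_x=z_y=0$. Unless the new pair annihilates at once, $d$ is $x$ or an odd neighbour of $x$, and $a$ is $y$ or an even neighbour of $y$. Then $\phi_d\ge0\ge\phi_a$. In every case the last assertion follows from the choice of $k$.

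(ii) Let the domino have $\phi_e<\sigma$. Since $\ell_e\le1-c$, the cheaper site for an addition is $x$. If $z_x>0$, the vortex goes there, and $\phi_x=\phi_e<\min(\sigma,0)$. Otherwise it goes to $y$, where $\phi_y=\phi_e<\sigma$, and then $\sigma>0$. It either stays there or fills a hole next to $y$. Each outcome is a change towards $\phi^\sigma$. Removal is the mirror image. ∎

Fix an observation time $t$. It is either $s\tau$ with $0<s\le1$, in which case we put $\theta'=\theta$, or $e^{\theta'N/T}$ with $\theta'\ge\theta$. Let

$$
\zeta=1-\theta'/g .
$$

**Lemma 3.** There is a $K$, independent of $L$, such that with probability tending to one the following hold up to time $\min(t,t_*)$.

1. Every step, finished or not, has at most $K$ moves.
2. Any $m$ consecutive steps include at most $N^{-1/4}(m+N)$ irregular ones.
3. For each $\delta\in\{1,\frac12,\dots,\frac1N\}$, any $m$ successive $\delta$-strong steps include at least $m/9-KN$ successful ones.
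4. Every creation has $\ell_e\ge\zeta-o(1)$.
5. If the state and $\sigma$ stay constant for a time $\Delta t$, the total rate of the moves then possible is at most $N^2/\Delta t$.

*Proof.* The total rate is at most $5L^2$. So with probability tending to one there are fewer than $e^{(1+\theta'/T)N}$ moves, and we take union bounds over them.

For 1, the sites with $z=0$ at the start of a step meet every bond. A creation or correction adds at most two defects to these sites, and an annihilation removes at least one. Hence at least $j$ of the first $3j$ moves are not annihilations. Each of these, except the first, beats an annihilation of rate $1$. For large $N$ the probability is at most $8^je^{-(j-1)gcN/2T}$, which suffices for $j$ large.

For 2, a step is irregular with conditional probability $O(e^{-\sqrt N})$. The probability of more than $N^{3/4}$ irregular steps among $N$ given ones is thus at most $e^{-(1-o(1))N^{5/4}}$.

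For 3, at most seven annihilations compete for the second move, so the conditional probability of success is at least $1/8$. The Azuma–Hoeffding inequality bounds the probability of a violation by $\exp[-2(m/72+KN)^2/m]\le e^{-KN/9}$. This suffices for $K$ large.

For 4, the expected number of creations made at a rate below $e^{-\theta'N/T}/N$ is $O(1/N)$.

For 5, each holding interval violates the bound with probability at most $e^{-N^2}$. ∎

Lemmas 4–8 are deterministic statements about histories with these five properties.

*Dissipation –* We measure the distance from equilibrium by

$$
W=\tfrac12\sum_x\big[(\phi_x-\sigma)^2-(\phi^\sigma_x-\sigma)^2\big].
$$

The value $\phi_x^\sigma$ is the point of the allowed range of $\phi_x$ closest to $\sigma$. Hence

$$
\tfrac12\sum_x(\phi_x-\phi_x^\sigma)^2\le W\le2L^2,\qquad|\partial W/\partial\sigma|\le L^2. \tag{8}
$$

Let ${\rm Var}\,\sigma$ denote the total variation of $\sigma$ over the interval considered. It is bounded independently of $N$ and $L$.

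**Lemma 4.** Fix $\epsilon>0$, and consider a time interval in which every activated step starts with $W>\epsilon$. The interval contains $O(N)$ steps, and $W$ increases over it by at most $L^2{\rm Var}\,\sigma+o(1)$. For fixed $\delta$ and large $N$, it contains at most $K_\delta L^2N$ steps that are $\delta$-strong, with $K_\delta$ independent of $L$ and $\epsilon$.

*Proof.* We may take $1/\delta$ to be an integer. Let there be $m$ steps, of which $m_\delta$ are $\delta$-strong. A transfer changes $W$ by $(\phi_a-\phi_d)/N+1/N^2$. A regular reservoir step lowers $W$, and an irregular step changes it by $O(1/N)$. Lemmas 2 and 3 give

$$
\Delta W\le L^2{\rm Var}\,\sigma-\frac{c_1\delta}{N}\Big(\frac{m_\delta}{9}-KN\Big)_++o\Big(1+\frac mN\Big). \tag{9}
$$

We claim that, for some $\delta_0>0$ and all large $N$, every regular activated step with $W>\epsilon$ is $\delta_0$-strong. Otherwise take counterexamples with $N\to\infty$ and $\limsup(\ell_e-|\phi_e|)\le0$, and pass to a convergent subsequence. Since $\ell_e\ge\Lambda-o(1)$ and $|\phi_e|\le Z$, the limit has $\Lambda=Z$. By Lemma 1 it is a checkerboard $\phi^p$, and $p\ne\sigma$ because $W\ge\epsilon$. So every domino needs a correction. But $\Lambda=Z\le r+c<\zeta_0$, so corrections are exponentially faster than creations. This contradicts regularity.

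Equation (9) with $\delta=\delta_0$ now bounds the number of regular activated steps by $O(N)+o(m)$. The irregular steps number $o(m+N)$.

To count the remaining steps, use $Y=\sum_x|\phi_x-\phi_x^\sigma|\le L^2$. A regular reservoir step lowers $Y$ by $1/N$. Any other step raises it by at most $2K/N$, and the ramp adds at most $L^2{\rm Var}\,\sigma$. Thus $m\le O(N)+o(m)$, that is $m=O(N)$. The other assertions follow from (8) and (9). ∎

Next let $\Psi(v)=\frac12(v-p)_+^2$ and, for weights $w_x\ge0$,

$$
F_p^w=\sum_xw_x\big[\Psi(\phi_x)-\Psi(\phi_x^p)\big].
$$

Checking the two sublattices and the two signs of $p$ gives

$$
\tfrac12(\phi_x-\phi_x^p)_+^2\le\Psi(\phi_x)-\Psi(\phi_x^p)\le2(\phi_x-\phi_x^p)_+ . \tag{10}
$$

Let $E_p=\max_x(\phi_x-\phi_x^p)_+$ be the largest excess over level $p$.

**Lemma 5.** Over $O(N)$ steps during which $\sigma\le p+o(1)$,

$$
E_p({\rm end})\le2L\sqrt{E_p({\rm start})}+o(1).
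$$

*Proof.* Take $w\equiv1$. By Lemma 2 and the convexity of $\Psi$, a regular step raises $F^w_p$ by at most $o(1/N)$. The $o(N)$ irregular steps add $o(1)$. Now apply (10). ∎

For $p\ge0$, the inequality $Z\le p$ means $\phi^{-p}\le\phi\le\phi^p$. So Lemma 5 and its mirror version also control $Z$.

*Stability of the checkerboard –* A flux front could in principle steepen until a barrier vanishes and the crystal melts. The next lemma excludes this.

**Lemma 6.** For large $N$, $t_*>t$.

*Proof.* Fix a small $\epsilon$. Since $W(0)=0$, every maximal interval with $W>\epsilon$ begins with $W\le\epsilon+o(1)$. Equation (8) and Lemmas 4 and 5 then give $Z\le r+c/2$ throughout. So $t_*\le t$ would require $\Lambda$ to reach $1-c$.

Suppose this happens for a sequence $N\to\infty$. Consider the final run of steps that start with $\Lambda\ge\zeta_0+c$. During it $\Lambda$ increases by at least $2c-o(1)$. These steps have $W>\epsilon$, because $W\le\epsilon$ forces $\Lambda$ to be close to $|\sigma|$. Hence there are $O(N)$ of them. The regular ones are all activated, since the fastest creation is exponentially faster than a correction.

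We take a fluid limit, as in queueing theory [12]. Interpolate the clean states linearly as functions of $\xi=(\text{step number})/N$. By the Arzelà–Ascoli theorem, a subsequence converges to a Lipschitz path $z(\xi)$ of clean states. Along it $v_x:=\Lambda-z_x>0$ at every site.

Fix an interior $\xi$ at which $z$ and $\Lambda$ are differentiable, and call $e$ a *top* bond if $\ell_e=\Lambda$ there. A nonnegative function has zero derivative where it vanishes. Thus $\ell_e'=\Lambda'$ on top bonds, and $z_x'=0$ wherever $z_x=0$. Near $\xi$, all but $o(N)$ of the approximating steps are regular activated steps on top bonds. We show that $\Lambda'\le0$.

First suppose that $\alpha=\max_xz'_x/v_x$ is positive, and is attained at $x$. Then $z_x>0$. Since $z_x$ grows only through creations at $x$, the site $x$ lies on a top bond $e=\{x,y\}$. All neighbours of $x$ have $z=z'=0$, so

$$
g\Lambda'=A_1\sum_{k\sim y}z_k'-A_0z_x'\le\alpha\Big(A_1\sum_{k\sim y}v_k-A_0v_x\Big)=\alpha g(\Lambda-\ell_e)=0 .
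$$

Now suppose that all $z'_x\le0$. If some top bond has $z=0$ at both ends, then $g\Lambda'=A_1(\Sigma_x'+\Sigma_y')\le0$. Otherwise every top bond has an end with $z>0$. A regular step on such a bond consists of one creation and one annihilation, and conserves $\sum_xz_x$. Then $\sum_xz'_x=0$, so $z'=0$ and $\Lambda'=0$.

Hence $\Lambda$ is nonincreasing along the path, which contradicts its increase by $2c$. ∎

*Flux entry –* We next find how far relaxation must have gone by time $t$. Let $\sigma_t$ be the limit of $\sigma(t)$ as $N\to\infty$.

**Lemma 7.** If $|\sigma_t|\ge\zeta$, then $W(t)=o(1)$. If $|\sigma_t|<\zeta$, then $Z(t)\le\zeta+o(1)$.

*Proof.* Fix $\epsilon>0$ and consider the window $[t-t/N,\,t]$. In it $\sigma$ changes $O(1)$ times, by $1/N$ each time.

If $W\le\epsilon$ somewhere in the window, Lemma 4 applied after the last such moment gives $W(t)\le\epsilon+o(1)$. By (8), also $Z(t)\le|\sigma_t|+\sqrt{2\epsilon}+o(1)$.

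Otherwise the window contains $O(N)$ moves, so the state and $\sigma$ stay constant for a time at least $t/N^3$. By Lemma 3, the total rate in that state is at most $N^5/t$. The state is therefore clean, no domino needs a correction, and $\Lambda\le\zeta+o(1)$.

The clean states with $W\ge\epsilon$ in which no domino needs a correction form, together with their values of $\sigma$, a compact set containing no checkerboard. By Lemma 1, on this set $Z\le\Lambda-\delta_1$ for some $\delta_1>0$. Hence

$$
|\sigma|\le Z\le\zeta-\delta_1+o(1).
$$

This is impossible if $|\sigma_t|\ge\zeta$. If $|\sigma_t|<\zeta$, Lemma 5 carries the bound forward to $Z(t)\le\zeta+o(1)$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

*Screening of the bulk –* The opposite bound comes from counting. Only $O(L^2N)$ strong steps are available, whereas changing the bulk density requires moving of order $L^2N$ vortices over distances of order $L$.

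**Lemma 8.** Let $-\zeta<p\le q<\zeta$. Suppose $E_p(t_0)=o(1)$ and $\sigma\le q+o(1)$ on $[t_0,t]$. Then, with $K'$ independent of $L$,

$$
\frac{N_{in}(t)}N\le\frac{1+p}2+K'\sqrt{\frac{\ln L}{L}}+o(1). \tag{11}
$$

*Proof.* Choose $\delta>0$ with $-\zeta+3\delta\le p\le q\le\zeta-3\delta$, and then $\epsilon$ small depending on $L$ and $\delta$. Let $t_1$ be the end of the last step in $[t_0,t]$ that starts with $W\le\epsilon$ and contains a creation. Take $t_1=t_0$ if there is no such step, and $t_1=t$ if it is unfinished.

In such a step $\ell_e\ge\zeta-o(1)$ by Lemma 3, while $\ell_e$ is close to $|\sigma|$ by (8). So $|\sigma|\ge\zeta-\delta$. Since $\sigma\le q+o(1)$, this forces $\sigma\le-\zeta+\delta<p$. In all cases, therefore,

$$
E_q(t_1)\le E_p(t_1)\le\sqrt{2\epsilon}+o(1). \tag{12}
$$

Lemma 4 applies on $[t_1,t]$. By Lemma 5 and (12), every bond has $\phi_e\le q+\delta$ throughout this interval.

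Take $w_x=({\rm dist}(x,R)-1)_+$, and examine how each kind of step changes $F_p^w$.

- Regular reservoir steps leave it unchanged. Irregular steps add $o(1)$ in total.
- A regular activated step that is not $\delta$-strong has $|\phi_e|>\ell_e-\delta\ge\zeta-\delta-o(1)$. As $\phi_e\le\zeta-2\delta$, it has $\phi_e\le-\zeta+\delta+o(1)$. By Lemma 2 the receiving site stays below $p$, so $F_p^w$ does not increase.
- A regular $\delta$-strong step has $w_a\le w_d+3$ and $\phi_a\le\phi_d+o(1)$. Since $0\le\Psi'\le2$, it raises $F_p^w$ by at most $(6+o(1))/N$.

By (10) and (12), $F_p^w(t_1)\le1$ for $\epsilon$ small and $N$ large. Lemma 4 then gives

$$
F_p^w(t)\le1+6K_\delta L^2+o(1). \tag{13}
$$

The sample has $2L$ sites with $w_x=0$, and $\sum_{w_x>0}1/w_x\le2L(1+\ln L)$. By (10) and the Cauchy–Schwarz inequality,

$$
\sum_{x\in S}(\phi_x-\phi_x^p)_+\le2L+\sqrt{4L(1+\ln L)\,F_p^w}\ .
$$

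Finally, $N_{in}/N=\frac{1+p}{2}+|S|^{-1}\sum_S(\phi_x-\phi_x^p)$ and $|S|\ge L^2/2$. With (13) this gives (11). ∎

*Proof of Theorem 1(b).* The case $s=0$ is trivial. The condition $h\in J$ is the same as $|2h-1|<\zeta$. If $h(s)\notin J$, Lemma 7 and (8) give the result.

Let $h(s)\in J$ and $\sigma_0=2h(s_0)-1$. At time $s_0\tau$ the state is within $o(1)$ of $\phi^{\sigma_0}$, by Lemma 7 or by the initial condition.

If $\sigma_0<\zeta$, the maximum of $2h-1$ on $[s_0,s]$ is below $\zeta$. Lemma 8 then applies for every $p\in(\sigma_0,\zeta)$. Letting $N\to\infty$, then $L\to\infty$, then $p\downarrow\sigma_0$ bounds $N_{in}/N$ above by $h(s_0)$. If $\sigma_0=\zeta$, the same bound follows from $Z\le\zeta+o(1)$ in Lemma 7. The mirror argument gives the lower bound. ∎

*Proof of Theorem 2.* The second case is $|\sigma_t|\ge\zeta$, and follows from Lemma 7.

In the first case let $\sigma_0=2h(0)-1$. Lemma 8 applies with $t_0=0$ and any $p\in(\max(\sigma_0,-\zeta),\zeta)$. It bounds $N_{in}/N$ above by $\max\{h(0),\theta'/2g\}$. If $\sigma_0\le-\zeta$, the matching lower bound is $Z\le\zeta+o(1)$. If $\sigma_0>-\zeta$, it is the mirror version of Lemma 8. ∎

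*Weak neighbour repulsion –* It remains to prove Theorem 1(a). Let $g\le0$ and $u=n/N$. Let $\rho$ be the mean of $u$ over the torus, and put $\mu_x=A_0u_x+A_1\sum_{k\sim x}u_k$. The excess energy over the uniform state is

$$
V=\tfrac12\sum_x(u_x-\rho)\mu_x=\frac{A_1}2\sum_{\langle xy\rangle}(u_x+u_y-2\rho)^2+\frac{|g|}2\sum_x(u_x-\rho)^2 . \tag{14}
$$

A hop $x\to y$ changes $V$ by $(\mu_y-\mu_x+o(1))/N$ and ${\cal H}$ by $N(\mu_y-\mu_x+o(1))$.

Suppose that $u\in[0,1]^{L^2}$ has no bond with $u_x>0$, $u_y<1$ and $\mu_x>\mu_y$. We claim that $\mu$ is constant, so that $V=0$.

If a full site $y$ has a neighbour that is not full, let $k$ be its least occupied neighbour. Then

$$
\mu_y-\mu_k\ge(A_0+4A_1u_k)-(A_0u_k+4A_1)=|g|(1-u_k)\ge0 ,
$$

and equality must hold throughout. So $g=0$, all neighbours of $y$ have occupancy $u_k$, and all their neighbours are full. By repetition $u$ is a checkerboard, on which $\mu$ is constant when $g=0$. An empty site with a nonempty neighbour is treated in the same way. In the remaining cases either $u$ is constant or all hops are allowed, and the claim is immediate.

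By compactness, for each $\epsilon>0$ there is a $\delta>0$ such that every state with $V>\epsilon$ admits a hop of rate $1$ that lowers $V$ by at least $\delta/N$. That hop is the next move with probability at least $1/(5L^2)$. A correction, or a hop with $\Delta{\cal H}>T\sqrt N$, comes next with probability $O(e^{-\sqrt N})$. Every other hop raises $V$ by at most $o(1/N)$.

We apply the estimates used for items 2 and 3 of Lemma 3 to single moves. With probability tending to one, every run of $m$ moves with $V>\epsilon$ before time $\tau$ satisfies, for some constant $K''$,

$$
\Delta V\le-\frac\delta N\Big(\frac m{6L^2}-K''N\Big)_++o\Big(1+\frac mN\Big).
$$

Hence $m=O(N)$ and $\Delta V\le o(1)$. Since $V(0)=0$ and $\epsilon$ is arbitrary, $V=o(1)$ throughout. By (14), every bond then holds $2N(\rho+o(1))$ vortices.

Whenever $|\rho-h|>\epsilon$, every clock ring therefore moves $\rho$ towards $h$ by $1/(NL^2)$. With probability tending to one, successive rings are never more than $N^2/\nu$ apart. In that time $h$ changes by $O(N^2/\nu\tau)=o(1/N)$. So $|\rho-h|\le\epsilon+o(1)$ throughout. The sample can be tiled by dominoes, so $N_{in}/N=\rho+o(1)$ and $M=o(N)$. ∎

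In conclusion, at large occupancy the second peak, its logarithmic sweep rate dependence and aging in the ROM all follow from one energy, $g=4A_1-A_0$. Pinning does not enter at leading order. The threshold $\kappa^*=1/4$ and the meeting point $N_{c2}/2$ of the two peaks agree with the values $0.25$ and $13.5$ reported in [2] for $N_{c2}=27$. Equation (4) also gives two relations that do not involve the couplings or the temperature:

$$
N_p^\uparrow+N_p^\downarrow=N_{c2},\qquad N_p^\uparrow-N_p^\downarrow=M_p .
$$

The results are asymptotic, with $N_{c2}\to\infty$ before $L\to\infty$. For the parameters of [2] one has $gN_{c2}/T=3.6$ at $\kappa^*=0.26$ and $10.8$ at $\kappa^*=0.28$, so the prefactors omitted from (4) and (5) may well be important there. Our sweeps start from the ordered state at a positive density, and do not describe the first, low field peak. Equation (6) resolves $\ln(t/t_w)$ on the scale $N_{c2}$ only. Aging at fixed $t/t_w$, and the range $\kappa^*\ge1/3$ where Lemma 1 fails, remain open.

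**References**

[1] G. Blatter, M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin and V. M. Vinokur, Rev. Mod. Phys. **66**, 1125 (1994); Y. Yeshurun, A. P. Malozemoff and A. Shaulov, Rev. Mod. Phys. **68**, 911 (1996).

[2] M. Nicodemi and H. J. Jensen, arXiv:cond-mat/0007028.

[3] D. K. Jackson, M. Nicodemi, G. Perkins, N. A. Lindop and H. J. Jensen, Europhys. Lett. **52**, 210 (2000).

[4] K. E. Bassler and M. Paczuski, Phys. Rev. Lett. **81**, 3761 (1998).

[5] H. J. Jensen and M. Nicodemi, arXiv:cond-mat/0006491; M. Nicodemi and H. J. Jensen, arXiv:cond-mat/0103070.

[6] L. P. Oliveira, H. J. Jensen, M. Nicodemi and P. Sibani, arXiv:cond-mat/0411104.

[7] P. W. Anderson, Phys. Rev. Lett. **9**, 309 (1962); V. M. Vinokur, M. V. Feigel'man and V. B. Geshkenbein, Phys. Rev. Lett. **67**, 915 (1991).

[8] L. Peliti and M. Sellitto, arXiv:cond-mat/9712221; F. Corberi, M. Nicodemi, M. Piccioni and A. Coniglio, arXiv:cond-mat/9907082.

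[9] M. Herrmann, B. Niethammer and J. J. L. Velázquez, arXiv:1212.3128; G. A. Bonaschi and M. A. Peletier, arXiv:1409.4350.

[10] C. N. Likos, A. Lang, M. Watzlawek and H. Löwen, Phys. Rev. E **63**, 031206 (2001); A. J. Moreno and C. N. Likos, arXiv:0706.0659.

[11] M. Iskin, Phys. Rev. A **83**, 051606(R) (2011).

[12] J. G. Dai, Ann. Appl. Probab. **5**, 49 (1995).
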